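\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fkY}{\mathfrak{Y}}

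\begin{document}
\title{The $C_{\st}$ conjecture for open subsets of an affinoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C_{\st}$ conjecture of Colmez and Nizio{\l} describes the $p$-adic pro-\'etale cohomology of a smooth dagger variety in terms of its Hyodo-Kato and de Rham cohomology. It holds for affinoids, and it was recently shown to fail for certain proper fibrations. We settle the conjecture for quasi-compact open subsets of an affinoid: in dimension $d\geq 2$, it holds in degree $i$ for all such subsets if and only if $i=0$ or $i\geq 2d$. In fact, the vector bundle on the Fargues-Fontaine curve attached to the $j$-th cohomology has slopes at least $-\min\{j,2d-1-j\}$, and a single open subset of the polydisc attains all of these bounds. The proof combines Mayer-Vietoris arguments with Hartogs extension. We also show that every smooth quasi-compact variety of dimension at least two with a rational point becomes a counterexample after an arbitrarily small part is removed.
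\end{abstract}

\maketitle

\section{Introduction}

Fontaine's semistable conjecture, proved by Tsuji \cite{Tsuji}, expresses the $p$-adic \'etale cohomology of a proper variety with semistable reduction in terms of differential forms. In \cite{CN1,CN2}, Colmez and Nizio{\l} extended this circle of ideas to analytic varieties that are not proper. Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, and let $C$ be a completed algebraic closure of $K$. For a smooth dagger variety $X$ over $K$ and integers $r\geq i\geq 0$, set
\begin{gather*}
\HK^{r,i}(X):=\bigl(H^i_{\HK}(X_C)\otimes B_{\st}^+\bigr)^{N=0,\varphi=p^r},\qquad
\DR^i(X):=H^i_{\dR}(X)\otimes_K B_{\dR}^+,\\
F^{r,i}(X):=H^i\bigl(F^r(R\Gamma_{\dR}(X)\otimes_K B_{\dR}^+)\bigr),
\end{gather*}
with solid tensor products. Their \emph{$C_{\st}$ conjecture in degree $i$} (\cite[Conjecture 1.4]{CN2}) asserts the exactness of
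\begin{equation}\label{eq:Cst}
0\lra H^i_{\proet}(X_C,\Q_p(r))\lra \HK^{r,i}(X)\oplus F^{r,i}(X)\lra \DR^i(X)\lra 0.
\end{equation}
They proved it in many cases, including proper varieties, Stein varieties, affinoids, and analytifications of algebraic varieties (see \cite{CN-survey} for a survey).

The conjecture is false in general. Colmez, Nizio{\l} and Shao \cite{CNS} showed that it fails for the total space of a non-isotrivial family of elliptic curves over a small disc. Their counterexamples are total spaces of proper families, and the failure is detected by restriction to the proper fibers. This leaves open the case that comes immediately after affinoids, namely finite unions of affinoid subdomains of a fixed affinoid. Such spaces contain no proper subvarieties of positive dimension. We determine in every dimension and degree whether the conjecture holds for this class.

\begin{thm}[Corollary~\ref{cor:classification}]\label{intro:classification}
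Let $Y$ be a smooth dagger affinoid over $K$ of pure dimension $d\geq 1$ with $Y(K)\neq\emptyset$, and let $r\geq i\geq 0$. The sequence \eqref{eq:Cst} is exact for every quasi-compact open subset $X\subset Y$ if and only if $d=1$, $i=0$, or $i\geq 2d$.
\end{thm}

Our results are more precise when stated in terms of the Fargues-Fontaine curve \cite{FF}. For a smooth quasi-compact $X$, Colmez and Nizio{\l} combine the Frobenius on $H^j_{\HK}(X_C)$ and the Hodge filtration on $H^j_{\dR}(X)$ into a vector bundle on this curve. We write $\mu^j(X)$ for its smallest slope. The conjecture in degree $i$ is equivalent to the two inequalities $\mu^{i-1}(X)\geq 0$ and $\mu^i(X)\geq 0$. The following weaker inequalities are always true.

\begin{thm}[Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}]\label{intro:lower}
Let $X$ be a smooth quasi-compact dagger variety of pure dimension $d\geq 1$.
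\begin{enumerate}
\item If $q\geq 0$ and $H^b(X,\Omega^a_X)=0$ for all $a$ and all $b>q$, then $\mu^j(X)\geq -q$ for all $j$.
\item If $X$ is open in a smooth affinoid of dimension $d$, then
\[
\mu^j(X)\geq -\min\{j,2d-1-j\}\qquad (0\leq j\leq 2d-1).
\]
\end{enumerate}
\end{thm}

These bounds are easy. They come from comparing the largest possible Frobenius slope with the smallest possible jump of the Hodge filtration. Our main result is that the two extremes do occur together, and that this can be arranged inside any variety.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $Y$ be a smooth quasi-compact dagger variety of pure dimension $d\geq 2$, and let $D\subset Y$ be an open subset isomorphic to the closed unit polydisc. There is a quasi-compact open subset $X\subset Y$ with $Y\setminus X\subset D$ such that
\[
\mu^j(X)\leq -\min\{j,2d-1-j\}\qquad (1\leq j\leq 2d-2).
\]
In particular, the $C_{\st}$ conjecture fails for $X$ in every degree $1\leq i\leq 2d-1$. If $Y$ is affinoid, all these inequalities are equalities.
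\end{thm}

Hence both parts of Theorem~\ref{intro:lower} are optimal; for (i), take $d=q+1$ and $j=q$. The strategy of disproving the conjecture by making the Hodge filtration too small is due to \cite{CNS}, where it is also observed that the conjecture does not pass from a variety to its open subsets. There the filtration is cut down by the variation of the fibers. Here it is cut down by Hartogs extension, whose rigid analytic form goes back to Bartenwerfer \cite{Bartenwerfer} and L\"utkebohmert \cite{Lutkebohmert}. We prove the cohomological version that we need.

The mechanism is already visible in the Hartogs figure
\[
X=\{|x|=|y|=1\}\cup\{|x|\leq 1,\ |y-1|\leq |p|\}.
\]
The intersection of the two pieces is the product of a circle and a disc, so it has no cohomology in degree two. Therefore the class of $\dlog x\wedge\dlog y$ on the first piece, which has Frobenius slope $2$, extends to $X$. On the other hand, let $f=\sum_n f_n(y)x^n$ be a function on $X$. For $n<0$ the coefficient $f_n$ vanishes near $y=1$ and hence vanishes identically. Thus every global $2$-form $f\,dx\wedge dy$ has residue zero on the first piece. So $H^2$ has a quotient of Frobenius slope $2$ on which $F^2$ vanishes, and $\mu^2(X)<0$.

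To lower the Hodge filtration by more than one step, we use Hartogs extension for higher coherent cohomology. We attach to the boundary of the polydisc a rational subdomain defined by one inequality $|g|\geq |c|$. Its coherent cohomology relative to the boundary lies in a single degree, whatever $g$ is. This controls the Hodge filtration, and leaves us free to choose $g$ so that a class of maximal Frobenius slope appears.

We also prove that the vanishing of coherent cohomology cannot be dropped from the affinoid case in the following sense.

\begin{thm}[Theorem~\ref{thm:circle}]\label{intro:circle}
Let $X$ be a smooth quasi-compact dagger variety with $H^1(X,\calO_X)\neq 0$. Then the $C_{\st}$ conjecture fails in degrees $1$ and $2$ for some circle bundle over the product of $X$ with the unit disc.
\end{thm}

Section~\ref{section:slopes} recalls the results of Colmez and Nizio{\l} and proves Theorem~\ref{intro:lower}. Section~\ref{section:Hartogs} constructs the domains in the polydisc and computes what we need of their cohomology. Theorems~\ref{intro:classification} and~\ref{intro:main} are deduced in Section~\ref{section:optimality}. Section~\ref{section:applications} translates the bounds back to the sequence \eqref{eq:Cst} and proves Theorem~\ref{intro:circle}.

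\medskip
\noindent{\bf Conventions.}
We use the dagger spaces of Gro{\ss}e-Kl\"onne \cite{GK}. From now on, a \emph{variety} is a smooth, quasi-compact and separated dagger space over $K$. It need not be connected; all cohomology groups below are additive over connected components. Open subsets are admissible open subsets. We use two basic facts from \cite{GK}: coherent sheaves on affinoids are acyclic, and a dagger space has the same Grothendieck topology as the associated rigid space. We write $\bD=\{|x|\leq 1\}$ for the dagger unit disc and $\bT=\{|x|=1\}$ for the dagger circle, and we fix a uniformizer $\pi$ of $K$.

\section{Slopes of the cohomology of a dagger variety}\label{section:slopes}
\subsection{Set-up}

Let $X$ be a variety. The groups $H^j_{\dR}(X)$ are finite-dimensional by \cite{GK-finite}. The Hodge filtration is
\[
F^aH^j_{\dR}(X):=\operatorname{Im}\bigl(H^j(X,\Omega_X^{\geq a})\ra H^j_{\dR}(X)\bigr).
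\]
For $r\geq j$, we set
\begin{equation}\label{eq:lattice}
F^r\DR^j(X):=\sum_{a=0}^{j}F^aH^j_{\dR}(X)\otimes_K t^{r-a}B_{\dR}^+\subset \DR^j(X).
\end{equation}

We use the following properties of Hyodo-Kato cohomology (\cite{CN1}). The group $H^j_{\HK}(X_C)$ is a $(\varphi,N)$-module of the same dimension as $H^j_{\dR}(X)$. It is functorial in $X$, and there is a functorial isomorphism $H^j_{\HK}(X_C)\otimes B_{\dR}^+\cong \DR^j(X)$. It satisfies descent, so a finite covering by quasi-compact open subsets gives a $\varphi$-equivariant \v{C}ech spectral sequence. For a smooth weak formal model it agrees with the rigid cohomology of the special fiber. In particular, $H^n_{\HK}(\bT^n_C)$ has rank one and Frobenius slope $n$.

Let $\FF$ be the Fargues-Fontaine curve attached to $C$, and let $\infty$ be the zero of $t$. A vector bundle $\calE$ on $\FF$ satisfies $H^1(\FF,\calE)=0$ if and only if all its Harder-Narasimhan slopes are nonnegative (\cite{FF}).

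For $r\geq j$, let $\calF^{r,j}(X)$ be the vector bundle associated to the $(\varphi,N)$-module $H^j_{\HK}(X_C)$ with its Frobenius divided by $p^r$. Its slopes are the numbers $r-s$, where $s$ runs over the Frobenius slopes of $H^j_{\HK}(X_C)$. Its space of global sections is $\HK^{r,j}(X)$, and its completed stalk at $\infty$ is $\DR^j(X)$.

\begin{defn}
Let $\calE^{r,j}(X)\subset\calF^{r,j}(X)$ be the subsheaf that agrees with $\calF^{r,j}(X)$ away from $\infty$ and has completed stalk $F^r\DR^j(X)$ at $\infty$. We denote its smallest slope by $\mu^j(X)$, with $\mu^j(X)=+\infty$ if $H^j_{\dR}(X)=0$.
\end{defn}

Multiplication by $t$ identifies $\calE^{r,j}(X)$ with $\calE^{r+1,j}(X)$, so $\mu^j(X)$ does not depend on $r$. The next theorem is stated in this form in \cite[\S\S 1--2]{CNS}; part (i) is \cite[Corollary 7.9]{CN2}.

\begin{thm}[Colmez-Nizio{\l} \cite{CN2}]\label{thm:CN}
Let $X$ be a variety and let $r\geq i\geq 0$.
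\begin{enumerate}
\item There is an exact sequence
\begin{multline*}
0\ra H^1(\FF,\calE^{r,i-1}(X))\ra H^i_{\proet}(X_C,\Q_p(r))\ra \HK^{r,i}(X)\oplus F^{r,i}(X)\\
\ra \DR^i(X)\ra H^1(\FF,\calE^{r,i}(X))\ra 0.
\end{multline*}
Thus \eqref{eq:Cst} is exact if and only if $\mu^{i-1}(X)\geq 0$ and $\mu^i(X)\geq 0$.
\item If $X$ is affinoid, then \eqref{eq:Cst} is exact.
\end{enumerate}
\end{thm}

All our upper bounds for $\mu^j(X)$ will come from the following test.

\begin{lem}\label{lem:test}
Let $\iota\colon\Sigma\ra X$ be a morphism of varieties and let $0\leq h\leq j$ be integers. Assume that $H^j_{\HK}(\Sigma_C)$ has a single Frobenius slope $s$, and that
\[
\iota^\ast\colon H^j_{\dR}(X)\ra H^j_{\dR}(\Sigma)
\]
is nonzero and kills $F^{h+1}H^j_{\dR}(X)$. Then $\calE^{r,j}(X)$ has a nonzero map to a semistable bundle of slope $h-s$ and rank $\dim H^j_{\dR}(\Sigma)$. In particular, $\mu^j(X)\leq h-s$.
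\end{lem}

\begin{proof}
The map $\calF^{r,j}(X)\ra\calF^{r,j}(\Sigma)$ is given by $\iota^\ast\otimes\mathrm{id}$ on the completed stalks at $\infty$, so it is nonzero. By \eqref{eq:lattice} it sends $F^r\DR^j(X)$ into $t^{r-h}\DR^j(\Sigma)$. Hence it restricts to a nonzero map
\[
\calE^{r,j}(X)\ra\calF^{r,j}(\Sigma)\bigl(-(r-h)\infty\bigr).
\]
The target is semistable of slope $(r-s)-(r-h)=h-s$.
\end{proof}

\subsection{Lower bounds for the slopes}

\begin{lem}\label{lem:Frobenius}
If $X$ is a variety of dimension at most $d$, the Frobenius slopes of $H^j_{\HK}(X_C)$ are at most $\min\{j,d\}$.
\end{lem}

\begin{proof}
This is well known, and we deduce it from the facts recalled above. Suppose first that $X$ is affinoid. Then $H^j_{\dR}(X)=0$ for $j>d$, and $F^jH^j_{\dR}(X)=H^j_{\dR}(X)$ for all $j$. Hence $\calE^{j,j}(X)=\calF^{j,j}(X)$, and Theorem~\ref{thm:CN} gives $j-s\geq 0$ for every Frobenius slope $s$.

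In general, choose a finite affinoid covering of $X$. The intersections of its members are affinoid since $X$ is separated. By the \v{C}ech spectral sequence, $H^j_{\HK}(X_C)$ is a successive extension of subquotients of Hyodo-Kato cohomology groups of affinoids in degrees at most $j$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $X$ be a variety of dimension at most $d$, and let $q\geq 0$ be an integer such that $H^b(X,\Omega^a_X)=0$ for all $a$ and all $b>q$. Then
\[
\mu^j(X)\geq \max\{j-q,0\}-\min\{j,d\}\geq -q.
\]
\end{thm}

\begin{proof}
Set $h:=\max\{j-q,0\}$. We have $H^{j-a}(X,\Omega^a_X)=0$ for $0\leq a<h$. Thus $H^j(X,\Omega_X^{<h})=0$ and $F^hH^j_{\dR}(X)=H^j_{\dR}(X)$. By \eqref{eq:lattice}, $\calE^{r,j}(X)$ contains $\calF^{r,j}(X)(-(r-h)\infty)$ as a subsheaf of full rank. The slopes of this subsheaf are at least $h-\min\{j,d\}$ by Lemma~\ref{lem:Frobenius}. It maps nontrivially to the last Harder-Narasimhan quotient of $\calE^{r,j}(X)$, and this gives the bound.
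\end{proof}

\begin{lem}\label{lem:top}
Let $Y$ be a dagger affinoid of dimension $d\geq 1$, let $X\subset Y$ be a quasi-compact open subset, and let $\calG$ be a coherent sheaf on $Y$. Then $H^b(X,\calG)=0$ for $b\geq d$.
\end{lem}

\begin{proof}
Consider the formal models $\fkY$ of the rigid space associated to $Y$ for which $X$ is the preimage of an open subset $U_{\fkY}\subset\fkY$ under the specialization map $\mathrm{sp}$. They are cofinal among all models (\cite{BL}), and sheaves on $Y$ are the same as sheaves on the inverse limit of their underlying spaces. Cohomology commutes with such limits of spectral spaces (\cite[Tag 0A37]{Stacks}), so
\[
H^b(Y,\calG)=\varinjlim H^b(\fkY,\mathrm{sp}_\ast\calG),\qquad
H^b(X,\calG)=\varinjlim H^b(U_{\fkY},\mathrm{sp}_\ast\calG).
\]
Each $\fkY$ is a Noetherian space of dimension $d$. On such a space, the cohomology of any abelian sheaf with supports in a closed subset vanishes in degrees greater than $d$ (\cite[Proposition 1.12]{Hartshorne}). Hence restriction from $\fkY$ to $U_{\fkY}$ is surjective in degrees $b\geq d$. So $H^b(X,\calG)$ is a quotient of $H^b(Y,\calG)=0$.
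\end{proof}

\begin{cor}\label{cor:lower}
Let $X$ be a quasi-compact open subset of a smooth dagger affinoid of dimension $d\geq 1$. Then $H^j_{\dR}(X)=0$ for $j\geq 2d$, and
\[
\mu^j(X)\geq -\min\{j,2d-1-j\}\qquad (0\leq j\leq 2d-1).
\]
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:top} and the Hodge-to-de Rham spectral sequence. For the second, apply Theorem~\ref{thm:lower} with $q=d-1$. The bound there is $-j$ when $j\leq d-1$ and $j-2d+1$ when $j\geq d$.
\end{proof}

\section{Cohomology of Hartogs domains}\label{section:Hartogs}
\subsection{Cohomology relative to the boundary of a polydisc}

Let $x_1,\ldots,x_d$ be the coordinates on $\bD^d$. For $I\subset\{1,\ldots,d\}$ and $1\leq e\leq d$, we set
\[
A_I:=\{|x_l|=1\text{ for all }l\in I\},\qquad S_e:=A_{\{1\}}\cup\cdots\cup A_{\{e\}}.
\]
We use the same symbols in polydiscs of other dimensions, and we call $S_d$ the \emph{boundary} of $\bD^d$. Each $A_I$ is a product of circles and discs, and the forms $\dlog x_J:=\bigwedge_{l\in J}\dlog x_l$ for $J\subset I$ give a basis of its de Rham cohomology.

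For open subsets $W'\subset W$ and a sheaf or a complex of sheaves $\calG$, we write $H^b(W,W';\calG)$ for the cohomology of the mapping fiber of $R\Gamma(W,\calG)\ra R\Gamma(W',\calG)$.

\begin{lem}\label{lem:coherent}
Let $1\leq e\leq d$.
\begin{enumerate}
\item We have $H^b(\bD^d,S_e;\calO)=0$ for $b\neq e$.
\item Let $g\in\calO(\bD^d)$ and $c\in K^\times$, and set $V:=\{|g|\geq|c|\}\subset\bD^d$. Then $H^b(V,V\cap S_e;\calO)=0$ for $b\neq e$.
\end{enumerate}
\end{lem}

\begin{proof}
For an affinoid open subset $W$ of a polydisc, $H^\ast(W,W\cap S_e;\calO)$ is computed by the augmented \v{C}ech complex $\calC(W)$ with
\[
\calC^b(W)=\bigoplus_{I\subset\{1,\ldots,e\},\ |I|=b}\calO(W\cap A_I).
\]

For $J\subset\{1,\ldots,e\}$, let $P_J\subset\calO(A_J)$ be the space of series in whose monomials the exponent of $x_l$ is negative exactly for $l\in J$. Laurent expansion gives $\calO(A_I)=\bigoplus_{J\subset I}P_J$. Accordingly, $\calC(\bD^d)$ is a direct sum of subcomplexes indexed by $J$, where the $J$-th one has a copy of $P_J$ for each $I\supset J$. This subcomplex is the tensor product of $P_J[-|J|]$ with one copy of $[K\stackrel{\mathrm{id}}{\ra}K]$ for each $l\in\{1,\ldots,e\}\setminus J$. It is acyclic unless $J=\{1,\ldots,e\}$. This proves (i) and identifies $H^e(\calC(\bD^d))$ with $P_{\{1,\ldots,e\}}$ as a $K$-vector space.

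For (ii), let $u$ be the last coordinate on $\bD^{d+1}=\bD^d\times\bD$. Then
\[
\calO(V\cap A_I)=\calO(A_I\times\bD)/(gu-c),
\]
and $gu-c$ is a nonzero element of the domain $\calO(A_I\times\bD)$. We obtain an exact sequence of complexes
\[
0\lra\calC(\bD^{d+1})\xrightarrow{\,gu-c\,}\calC(\bD^{d+1})\lra\calC(V)\lra 0.
\]
By (i) for $\bD^{d+1}$, it remains to show that $gu-c$ is injective on $H^e(\calC(\bD^{d+1}))$. Expansion in powers of $u$ gives an $\calO(\bD^d)[u]$-linear map
\[
H^e(\calC(\bD^{d+1}))\ra H^e(\calC(\bD^d))[[u]].
\]
It is injective by the description of both sides as spaces of series. Since $c\in K^\times$, looking at the lowest nonzero coefficient shows that $gu-c$ is injective on the target.
\end{proof}

\begin{lem}\label{lem:sphere}
The boundary $S_d\subset\bD^d$ satisfies $H^j_{\dR}(S_d)=0$ for $1\leq j\leq 2d-2$.
\end{lem}

\begin{proof}
The forms $\dlog x_J$ on $A_I$, for $J\subset I\subset\{1,\ldots,d\}$, span a quasi-isomorphic subcomplex of the augmented \v{C}ech-de Rham complex that computes $H^\ast(\bD^d,S_d;\Omega^\bullet)$. This subcomplex is a direct sum over $J$. As in the previous proof, the $J$-th summand is acyclic unless $J=\{1,\ldots,d\}$, in which case it lies in degree $2d$. The lemma follows since $H^j_{\dR}(\bD^d)=0$ for $j\geq 1$.
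\end{proof}

\subsection{Domains with small Hodge filtration}

For $m\geq 1$, consider the open subsets
\[
V_m:=\Bigl\{\,\Bigl|\prod_{l=1}^m x_l(x_l-\pi)\Bigr|\geq|\pi|^{3m}\Bigr\},\qquad
T_m:=\{|x_1|=\cdots=|x_m|=|\pi|^2\}
\]
of $\bD^m$. Then $T_m\subset V_m$ and $T_m\cong\bT^m$.

\begin{lem}\label{lem:class}
There is a class $\omega_m\in H^m_{\dR}(V_m)$ whose restriction to $V_m\cap S_m$ is zero and whose restriction to $T_m$ is the class of $\dlog x_1\wedge\cdots\wedge\dlog x_m$.
\end{lem}

\begin{proof}
The functions $x_l$ and $x_l-\pi$ are units on $V_m$. Set
\[
\alpha_l:=\dlog\frac{x_l}{x_l-\pi},\qquad \omega_m:=[\alpha_1\wedge\cdots\wedge\alpha_m].
\]
On $V_m\cap A_{\{l\}}$ we have $|\pi/x_l|<1$, so $\alpha_l$ is the differential of the overconvergent function $-\log(1-\pi/x_l)$. Hence $[\alpha_l]$ lifts to $H^1(V_m,V_m\cap A_{\{l\}};\Omega^\bullet)$. The cup product of these lifts is a lift of $\omega_m$ to $H^m(V_m,V_m\cap S_m;\Omega^\bullet)$. So $\omega_m$ vanishes on $V_m\cap S_m$.

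On $T_m$ we have $|x_l/\pi|<1$, so $\alpha_l-\dlog x_l$ is the differential of $-\log(1-x_l/\pi)$. This gives the second assertion.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:domain}
Let $d\geq 2$ and $1\leq j\leq 2d-2$. Set
\[
s:=\min\{j,d\},\qquad h:=\max\{j-d+1,0\}.
\]
There exist a quasi-compact open subset $X\subset\bD^d$ containing $S_d$ and a morphism of varieties $\iota\colon\Sigma\ra X$ with the following properties:
\begin{enumerate}
\item $F^{h+1}H^j_{\dR}(X)=0$.
\item $H^j_{\HK}(\Sigma_C)$ has rank one and Frobenius slope $s$.
\item $\iota^\ast\colon H^j_{\dR}(X)\ra H^j_{\dR}(\Sigma)$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
We take $X:=S_d\cup V$, where $V$ is defined as follows:
\begin{itemize}
\item If $j\leq d-1$, set $m:=j$ and $V:=V_m\times\{|x_l|\leq|\pi|\text{ for }m<l\leq d\}$.
\item If $j\geq d$, set $m:=2d-j$ and $V:=V_m\times\bD^{d-m}$. Note that $2\leq m\leq d$.
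\end{itemize}

We first prove (i). We claim that
\begin{equation}\label{eq:concentration}
H^b(X,S_d;\calO)=H^b(V,V\cap S_d;\calO)=0\qquad (b\neq s).
\end{equation}
The first equality is excision. If $j\geq d$, then $s=d$ and the vanishing is Lemma~\ref{lem:coherent}(ii) with $e=d$. If $j\leq d-1$, then $s=m$, and $V$ does not meet $A_{\{l\}}$ for $l>m$. Thus $V\cap S_d=V\cap S_m$. After rescaling the last $d-m$ coordinates, we apply Lemma~\ref{lem:coherent}(ii) with $e=m$.

Now consider the exact sequence
\[
H^{b-1}(X,S_d;\calO)\ra H^b(\bD^d,X;\calO)\ra H^b(\bD^d,S_d;\calO).
\]
For $b\leq j-h=\min\{j,d-1\}$ we have $b-1<s$ and $b<d$. So the outer terms vanish by \eqref{eq:concentration} and Lemma~\ref{lem:coherent}(i). Since each $\Omega^a$ is free on $\bD^d$, we get
\[
H^b(\bD^d,X;\Omega^a)=0\qquad (b\leq j-h).
\]
In particular, $H^{j+1-a}(\bD^d,X;\Omega^a)=0$ for $a\geq h+1$, and hence $H^{j+1}(\bD^d,X;\Omega^{\geq h+1})=0$. Therefore every element of $H^j(X,\Omega^{\geq h+1})$ extends to $\bD^d$. As $H^j_{\dR}(\bD^d)=0$, this proves (i).

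Next we construct $\Sigma$ when $j\leq d-1$. Take $\Sigma:=T_m\times\{0\}\subset V$. Then (ii) holds because $j=s=m$. The pullback of $\omega_m$ to $V$ vanishes on $V\cap S_d=V\cap S_m$. By the Mayer-Vietoris sequence it extends to $X$, and its restriction to $\Sigma$ is nonzero by Lemma~\ref{lem:class}. This proves (iii).

Finally assume $j\geq d$. Set $n:=d-m$, so that $j=d+n$. Consider the open subsets $W:=S_m\cup V_m$ and $\Delta:=\{|x_1|,\ldots,|x_m|\leq|\pi|^2\}$ of $\bD^m$. Define open subsets of $\bD^m\times\bD^n$ by
\begin{align*}
U_0&:=W\times\bD^n, & U_l&:=\bD^m\times\{|x_{m+l}|=1\}\quad (1\leq l\leq n),\\
U_0'&:=T_m\times\bD^n, & U_l'&:=\Delta\times\{|x_{m+l}|=1\}\quad (1\leq l\leq n).
\end{align*}
Then $X=U_0\cup\cdots\cup U_n$ and $U_l'\subset U_l$ for $0\leq l\leq n$. We take $\Sigma:=U_0'\cup\cdots\cup U_n'$. The intersection of all the $U_l$ is $W\times\bT^n$, and that of all the $U_l'$ is $T_m\times\bT^n$. The \v{C}ech spectral sequences of the two coverings are concentrated in columns $0,\ldots,n$. Their last columns give edge maps
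\[
\partial\colon H^d_{\dR}(W\times\bT^n)\ra H^{j}_{\dR}(X),\qquad
\partial'\colon H^d_{\dR}(T_m\times\bT^n)\ra H^{j}_{\dR}(\Sigma),
\]
which are compatible with restriction.

We claim that $\partial'$ is an isomorphism. Every intersection of some of the $U_l'$ is a product of $d$ discs and circles. It has a disc factor unless it is the intersection of all of them. Hence in the spectral sequence for $\Sigma$, the only nonzero term $E_1^{a,b}$ with $b\geq d$ is $E_1^{n,d}=H^d_{\dR}(T_m\times\bT^n)$. This is the only nonzero term of total degree $d+n$, and no nonzero differential enters or leaves it. The claim follows. The same argument applies to Hyodo-Kato cohomology and gives a $\varphi$-equivariant isomorphism $H^d_{\HK}(\bT^d_C)\cong H^j_{\HK}(\Sigma_C)$. This proves (ii).

By Lemma~\ref{lem:class} and the Mayer-Vietoris sequence, $\omega_m$ extends to a class $\tilde{\omega}\in H^m_{\dR}(W)$. Then
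\[
\iota^\ast\partial\bigl(\tilde{\omega}\cup[\dlog x_{m+1}\wedge\cdots\wedge\dlog x_d]\bigr)
=\partial'[\dlog x_1\wedge\cdots\wedge\dlog x_d]\neq 0,
\]
which proves (iii).
\end{proof}

\section{Optimality of the bounds}\label{section:optimality}

The domains of Proposition~\ref{prop:domain} contain the boundary of the polydisc. This allows us to insert them into an arbitrary variety.

\begin{lem}\label{lem:cut}
Let $Y$ be a variety and let $D\subset Y$ be an open subset identified with $\bD^d$, with boundary $S\subset D$. Then $Y':=(Y\setminus D)\cup S$ is a quasi-compact open subset of $Y$.
\end{lem}

\begin{proof}
The assertion only concerns the associated rigid spaces. By Raynaud's theory (\cite{BL}), there is a formal model $\fkY$ of $Y$ with an open subset $\mathfrak{D}\subset\fkY$ that is an admissible blow-up of the standard model $\widehat{\mathbb{A}}^d$ of $D$. Let $Z\subset\mathfrak{D}$ be the fiber over the origin of the special fiber of $\widehat{\mathbb{A}}^d$. Its tube is $D\setminus S$. Since $Z$ is proper over the residue field and $\fkY$ is separated, $Z$ is closed in $\fkY$. Thus $Y'$ is the generic fiber of the quasi-compact open subset $\fkY\setminus Z$.
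\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be a variety of pure dimension $d\geq 2$, and let $D\subset Y$ be an open subset isomorphic to $\bD^d$. Set $e_j:=\min\{j,2d-1-j\}$. There is a quasi-compact open subset $X\subset Y$ with $Y\setminus X\subset D$ such that, for all $1\leq j\leq 2d-2$ and $r\geq j$, there is a nonzero map
\[
\calE^{r,j}(X)\ra\calO_{\FF}(-e_j).
\]
In particular, $\mu^j(X)\leq -e_j$, with equality if $Y$ is affinoid. The sequence \eqref{eq:Cst} for $X$ is not exact for any $1\leq i\leq 2d-1$ and $r\geq i$.
\end{thm}

\begin{proof}
Choose pairwise disjoint closed polydiscs $D_1,\ldots,D_{2d-2}$ in $D$, each isomorphic to $\bD^d$. For each $j$, let $\Sigma_j\ra X_j\subset D_j$ be given by Proposition~\ref{prop:domain} in degree $j$, and let $Y_j'$ be given by Lemma~\ref{lem:cut} applied to $D_j$. Set
\[
Y_j:=Y_j'\cup X_j,\qquad X:=Y_1\cap\cdots\cap Y_{2d-2}.
\]
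Then $X$ is a quasi-compact open subset of $Y$ with $Y\setminus X\subset D$. Since the $D_j$ are disjoint, we have $X_j\subset X\subset Y_j$.

Fix $j$, and let $s$ and $h$ be as in Proposition~\ref{prop:domain}. Note that $h-s=-e_j$. The intersection $Y_j'\cap X_j$ is the boundary of $D_j$, which has no de Rham cohomology in degree $j$ by Lemma~\ref{lem:sphere}. By the Mayer-Vietoris sequence, $H^j_{\dR}(Y_j)\ra H^j_{\dR}(X_j)$ is surjective, and hence so is $H^j_{\dR}(X)\ra H^j_{\dR}(X_j)$. Therefore the composite
\[
H^j_{\dR}(X)\ra H^j_{\dR}(X_j)\ra H^j_{\dR}(\Sigma_j)
\]
is nonzero. It kills $F^{h+1}H^j_{\dR}(X)$, because the first map respects the Hodge filtration and $F^{h+1}H^j_{\dR}(X_j)=0$. Lemma~\ref{lem:test} now gives a nonzero map from $\calE^{r,j}(X)$ to a line bundle of degree $-e_j$, that is, to $\calO_{\FF}(-e_j)$.

The equality for affinoid $Y$ follows from Corollary~\ref{cor:lower}. If $1\leq i\leq 2d-1$, then some $j\in\{i-1,i\}$ satisfies $1\leq j\leq 2d-2$. For this $j$ we have $\mu^j(X)<0$, so \eqref{eq:Cst} is not exact by Theorem~\ref{thm:CN}(i).
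\end{proof}

\begin{cor}\label{cor:classification}
Let $Y$ be a smooth dagger affinoid of pure dimension $d\geq 1$ with $Y(K)\neq\emptyset$, and let $r\geq i\geq 0$. Then \eqref{eq:Cst} is exact for every quasi-compact open subset $X\subset Y$ if and only if $d=1$, $i=0$, or $i\geq 2d$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:lower}, every such $X$ satisfies $\mu^j(X)\geq 0$ unless $1\leq j\leq 2d-2$. If $d=1$, $i=0$, or $i\geq 2d$, then neither $i-1$ nor $i$ lies in this range, and Theorem~\ref{thm:CN}(i) gives exactness. In the remaining cases Theorem~\ref{thm:main} applies, since a smooth $K$-point has a neighborhood isomorphic to $\bD^d$.
\end{proof}

\section{Applications and further counterexamples}\label{section:applications}

We first explain what the value of $\mu^j(X)$ means for the sequence \eqref{eq:Cst}. It measures how far the filtration must be shifted to restore surjectivity on the right.

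\begin{prop}\label{prop:shift}
Let $X$ be a variety, and let $e\geq 0$ and $r\geq j+e$ be integers. The map
\begin{equation}\label{eq:shift}
\HK^{r,j}(X)\oplus F^{r-e}\DR^j(X)\ra\DR^j(X)
\end{equation}
is surjective if and only if $\mu^j(X)\geq -e$.
\end{prop}

\begin{proof}
Since $r-e\geq j$, we have $t^{-e}F^r\DR^j(X)=F^{r-e}\DR^j(X)$. So there is an exact sequence of sheaves
\[
0\ra\calE^{r,j}(X)(e\infty)\ra\calF^{r,j}(X)\ra\DR^j(X)/F^{r-e}\DR^j(X)\ra 0,
\]
whose last term is supported at $\infty$. By Lemma~\ref{lem:Frobenius}, the slopes of $\calF^{r,j}(X)$ are nonnegative. Hence the cokernel of \eqref{eq:shift} is $H^1(\FF,\calE^{r,j}(X)(e\infty))$. This vanishes if and only if $\mu^j(X)+e\geq 0$.
\end{proof}

\begin{cor}
Let $d\geq 2$ and $1\leq j\leq 2d-2$, and set $e_j=\min\{j,2d-1-j\}$.
\begin{enumerate}
\item Let $e\geq 0$ and $r\geq j+e$. The map \eqref{eq:shift} is surjective for all quasi-compact open subsets $X\subset\bD^d$ if and only if $e\geq e_j$.
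\item Let $X$ be as in Theorem~\ref{thm:main} and let $r\geq j+1$. Then the kernel of
\[
H^{j+1}_{\proet}(X_C,\Q_p(r))\ra\HK^{r,j+1}(X)\oplus F^{r,j+1}(X)
\]
surjects onto $H^1(\FF,\calO_{\FF}(-e_j))\cong B_{\dR}^+/(\Q_p+t^{e_j}B_{\dR}^+)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:shift}, Corollary~\ref{cor:lower}, and Theorem~\ref{thm:main}. The kernel in (ii) is $H^1(\FF,\calE^{r,j}(X))$ by Theorem~\ref{thm:CN}(i). A nonzero map from a vector bundle to a line bundle on $\FF$ has torsion cokernel, so it induces a surjection on $H^1$.
\end{proof}

Our last result produces a counterexample from any nonzero class in $H^1(X,\calO_X)$. By a \emph{circle bundle} we mean a torsor under the group $\bT$ that is locally trivial for the admissible topology.

\begin{thm}\label{thm:circle}
Let $X$ be a variety with $H^1(X,\calO_X)\neq 0$. Then there is a circle bundle $X'\ra X\times\bD$ with $\mu^1(X')\leq -1$. In particular, the $C_{\st}$ conjecture fails for $X'$ in degrees $1$ and $2$.
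\end{thm}

\begin{proof}
We may assume that $X$ is connected. Choose a finite affinoid covering $(X_\alpha)$ of $X$ and a \v{C}ech cocycle $(\xi_{\alpha\beta})$ with values in $\calO_X$ that is not a coboundary. After multiplying it by a power of $\pi$, we may assume that each $\xi_{\alpha\beta}$ has supremum norm less than $|p|^{1/(p-1)}$. Let $u$ be the coordinate on $\bD$. We obtain $X'$ by gluing the spaces $X_\alpha\times\bD\times\bT$, with coordinate $z_\alpha$ on the last factor, along
\[
z_\alpha=\exp(u\xi_{\alpha\beta})z_\beta.
\]
Let $\Sigma\subset X'$ be the fiber over a classical point $y$ of $X\times\bD$. Then $\Sigma_C$ is a finite disjoint union of circles, so $H^1_{\HK}(\Sigma_C)$ has the single Frobenius slope $1$. We check the hypotheses of Lemma~\ref{lem:test} with $j=1$ and $h=0$.

We have $\dlog z_\alpha-\dlog z_\beta=d(u\xi_{\alpha\beta})$. So the forms $\dlog z_\alpha$ and the functions $u\xi_{\alpha\beta}$ define a class in $H^1_{\dR}(X')$, and its restriction to $\Sigma$ is nonzero.

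Every class in $F^1H^1_{\dR}(X')$ is represented by a closed global $1$-form $\omega$. Write
\[
\omega=\sum_{n\in\mathbb{Z}}z_\alpha^n(\lambda_{\alpha,n}\dlog z_\alpha+\eta_{\alpha,n}),
\]
where $\lambda_{\alpha,n}$ is a function and $\eta_{\alpha,n}$ is a $1$-form on $X_\alpha\times\bD$. The gluing preserves the degree in $z$. Comparing the terms with $n=0$, we find that the $\lambda_{\alpha,0}$ glue to a function $\lambda$ on $X\times\bD$ and that
\[
\eta_{\beta,0}-\eta_{\alpha,0}=\lambda\,d(u\xi_{\alpha\beta}).
\]
Since $\omega$ is closed, $d\lambda=0$. As $X\times\bD$ is smooth and connected, $\lambda$ is either zero or a unit. If it were a unit, we could divide the last equation by $\lambda$, take the coefficient of $du$, and set $u=0$. This would express $(\xi_{\alpha\beta})$ as a coboundary. Hence $\lambda=0$. The residue of $\omega|_\Sigma$ is $\lambda(y)=0$, so $\omega|_\Sigma$ is exact.

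Lemma~\ref{lem:test} gives $\mu^1(X')\leq -1$, and the last assertion follows from Theorem~\ref{thm:CN}(i).
\end{proof}

\end{document}
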